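\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmrk}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sone}{\mathbb{S}^1}
\newcommand{\sh}{\mathcal{H}}
\newcommand{\Kb}{\overline{K}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\per}{Per}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\artanh}{artanh}

\title{On the Cost of Walls in a Model for Nematic-Isotropic Transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:} We study the limit $\e\to0$ of the energy
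\[
\frac12\int_\Omega\Big(\frac1\e W(u)+\e|\nabla u|^2+L(\dive u)^2\Big)\,dx,
\]
where $\Omega\subset\R^2$ and $W$ is a radial potential whose zeros are the unit circle and the origin. Golovaty, Novack, Sternberg and Venkatraman conjectured that one-dimensional profiles give the cost of walls in the $\Gamma$-limit. We disprove this conjecture: it fails for an explicit polynomial potential and for an open dense set of potentials. On the other hand, under an open condition on the Taylor expansion of $W$ at the circle, we prove the conjectured lower bound for all sufficiently weak walls. This covers the Chern-Simons-Higgs potential, although no entropy inequality can give the bound there. For that potential we also treat nearly antipodal walls. Finally, for potentials that are $C^2$ near the circle, we show that energy-bounded sequences are always compact if and only if this well is non-degenerate.

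\section{Introduction}

The aim of this article is to test the one-dimensional ansatz for walls in a model proposed by Golovaty, Novack, Sternberg and Venkatraman \cite{GNSV}. Their model describes tactoids, the islands that form when nematic and isotropic phases coexist in a thin liquid crystal film. It attributes the corners of these islands to a splay constant much larger than the other elastic constants. Walls, across which the director jumps, are expected to issue from the corners, so their cost enters any prediction of a tactoid's shape.

Fix $L>0$ and a bounded Lipschitz domain $\Omega\subset\R^2$. For $u\in H^1(\Omega;\R^2)$ the energy is
\begin{equation}
E_\e(u)=\frac12\int_\Omega\Big(\frac1\e W(u)+\e|\nabla u|^2+L(\dive u)^2\Big)\,dx,\qquad W(u)=V(|u|).
\end{equation}
We always assume that $V:[0,\infty)\to[0,\infty)$ is continuous, vanishes exactly at $0$ and $1$, and satisfies $\liminf_{t\to\infty}V(t)/t^2>0$. The model case is the Chern-Simons-Higgs potential $W_{CSH}(u)=|u|^2(1-|u|^2)^2$. Under the hypothesis
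\begin{equation}\label{hat}
\min(t^2,|1-t^2|)\le C\sqrt{V(t)}\qquad\text{for all }t\ge0,
\end{equation}
energy-bounded sequences are compact in $L^2$ \cite[Theorem 3.4]{GNSV}. Moreover, by \cite[Theorem 3.1]{GNSV}, every $u\in(BV\cap H_{\dive})(\Omega;\Sone\cup\{0\})$ is the $L^2$ limit of fields $u_\e$ with $\limsup E_\e(u_\e)=E_0(u)$, where
\begin{equation}
E_0(u)=\frac L2\int_\Omega(\dive u)^2\,dx+c_0\per_\Omega(\{|u|=1\})+\int_{J_u^w}K(u\cdot\nu)\,d\sh^1 .
\end{equation}
Here $J_u^w$ is the set of approximate jump points at which both traces lie on $\Sone$, $\nu$ is the normal, and
\[
c_0=\int_0^1\sqrt{V(t)}\,dt,\qquad K(z)=\int_{-m(z)}^{m(z)}\sqrt{W(z,q)}\,dq,\qquad m(z)=\sqrt{1-z^2}.
\]
Thus $K$ is the cost of a one-dimensional profile. The conjecture of \cite[Section 3.1]{GNSV} is that, for every potential satisfying \eqref{hat} and every such $u$,
\begin{equation}\label{conj}
u_\e\to u\ \text{ and }\ \dive u_\e\rightharpoonup\dive u\ \text{ in }L^2\quad\Longrightarrow\quad\liminf_{\e\to0}E_\e(u_\e)\ge E_0(u).
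\end{equation}

For the Ginzburg-Landau potential $(1-|u|^2)^2$, the analogue of \eqref{conj} follows from the Jin-Kohn entropy; see \cite{JK,AG} for divergence-free fields and \cite{GSV} for finite $L$. The entropy method was developed further by Ignat and Merlet \cite{IMe}, and by Ignat and Monteil \cite{IMon}, who treat potentials whose square root solves a wave, Laplace or Tricomi equation. The work closest to ours is that of Ignat and Moser \cite{IMos}. Assuming that the divergence tends to zero at an algebraic rate, they bound the cost of a wall from below by the value of a mass minimization problem dual to the search for an entropy. They deduce that the one-dimensional wall between \emph{antipodal} states is optimal for $|u|^{4n}(1-|u|^{2l})^2$, $n,l\in\mathbb N$, and they ask whether their bound is always sharp.

In the other direction, microstructure is known to lower the cost of a wall for wells flatter than quadratic \cite{ADM}, for some non-radial potentials \cite{JK}, in micromagnetics \cite{ARS}, and for sublinear line energies \cite{BM}. These settings lie outside the scope of the conjecture.

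In Section \ref{sec:micro} we show that \eqref{conj} is false. The optimal cost of a periodic wall obeys a semiconvexity inequality whose constant depends only on the slope of $\sqrt V$ at $1$ (Theorem \ref{semi}), and $K$ need not obey it. As a result the conjecture fails for an open dense set of potentials (Theorem \ref{false}). The same inequality shows that compactness is lost when the well $\Sone$ is flat. No hypothesis at the origin is needed for compactness, so for potentials that are $C^2$ near $\Sone$ we obtain a necessary and sufficient condition in place of \eqref{hat} (Theorem \ref{compact}).

In Section \ref{sec:lower} we prove that $K$ is nevertheless the correct cost of weak walls, that is, walls with a small jump, for a large class of smooth potentials (Theorem \ref{lower}). The class contains $W_{CSH}$, for which we also obtain all nearly antipodal walls. These lower bounds hold for finite $L$ and do not require $u\in BV$. For weak walls the proof supplements an entropy by a decomposition in Fourier space.

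Section \ref{sec:ex} contains explicit examples. There we also show that no entropy gives the sharp bound for a weak wall of $W_{CSH}$. This answers the question of Ignat and Moser in the negative.

We do not settle \eqref{conj} for $W_{CSH}$ and walls of intermediate strength. Nor do we identify the $\Gamma$-limit in the cases where \eqref{conj} fails.

\section{A wall cost that microstructure can lower}\label{sec:micro}

It is convenient to rotate the field. Given an orthonormal frame $(\tau,\nu)$ of either orientation, with coordinates $(x,y)$, we write
\begin{equation}\label{rot}
v=(p,q)=(u\cdot\nu,\,-u\cdot\tau),\qquad\text{so that}\quad|v|=|u|,\quad|\nabla v|=|\nabla u|,\quad\dive u=p_y-q_x .
\end{equation}
If $v$ is a gradient, then $u$ is divergence-free. For a suitable choice of the signs of $\nu$ and $\tau$, any straight wall takes the form $v=(z,m(z)\sgn y)$ with $0\le z<1$.

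\subsection{Periodic walls}

Let $|z|<1$. A \emph{profile} for $z$ is a function $\varphi:\R^2\to\R$ with Lipschitz gradient such that $\varphi-zx$ is $T$-periodic in $x$ for some $T>0$, and $\varphi=zx+m(z)|y|$ for large $|y|$. Its \emph{cost} is
\[
\frac1{2T}\int_{(0,T)\times\R}\big(|\nabla^2\varphi|^2+W(\nabla\varphi)\big)\,dx\,dy .
\]
Let $\Kb(z)$ be the infimum of these costs; cell problems of this type appear in \cite{Pol}. The function $\Kb$ is even, and $0\le\Kb\le K$. For the last inequality, let $\varphi_y=Q(y)$ be the odd solution of $Q'=\sqrt{W(z,Q)+s}$, stopped at $\pm m(z)$, and send $s\downarrow0$. We also set
\[
c_V=\limsup_{t\uparrow1}\frac{\sqrt{V(t)}}{1-t^2}.
\]

\begin{thm}\label{semi}
Suppose $c_V<\infty$. Then, as $\delta\downarrow0$ and locally uniformly in $z\in(-1,1)$,
\begin{equation}\label{semiineq}
\frac{\Kb(z+\delta)-2\Kb(z)+\Kb(z-\delta)}{\delta^2}\ge-\frac{4c_V}{m(z)}-o(1).
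\end{equation}
\end{thm}

\begin{rmrk}
The proof does not use $V(0)=0$, and in that generality the constant $4$ is optimal. For the Ginzburg-Landau potential one has $c_V=1$ and, by \cite{JK}, $\Kb=\frac43m^3$, so $\Kb''(0)=-4$.
\end{rmrk}

We first record that profiles can be inserted into a polygonal pattern.

\begin{lemma}\label{poly}
Let $\varphi$ be continuous and piecewise affine with $|\nabla\varphi|=1$. Suppose that $\varphi-zx$ is $1$-periodic in $x$, with finitely many edges per period, and that $\varphi=zx+m(z)|y|$ for large $|y|$. If $z_e$ is the derivative of $\varphi$ along the edge $e$, then
\[
\Kb(z)\le\sum_e\sh^1(e)\,\Kb(z_e),
\]
where the sum runs over one period.
\end{lemma}

\begin{proof}
In suitable coordinates $(s,n)$ along and across $e$, we have $\varphi=\mathrm{const}\pm(z_es+m(z_e)|n|)$ near $e$. Replace the bracket by $\e\varphi_e(s/\e,n/\e)$, where $\varphi_e$ is a profile for $z_e$. This changes $\varphi$ by $O(\e)$ in a strip of width $O(\e)$. For a large fixed $R$, the strips are disjoint outside the disks of radius $R\e$ about the vertices. In each such disk use the constant value of $\varphi$ at the vertex, and interpolate with a cutoff function between the radii $R\e$ and $2R\e$.

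Call the result $\varphi^\e$. Its gradient is $O(1)$ and its Hessian is $O(1/\e)$. Hence each vertex contributes $O(\e)$ to $\frac12\int(\e|\nabla^2\varphi^\e|^2+\e^{-1}W(\nabla\varphi^\e))$, while $e$ contributes $\sh^1(e)$ times the cost of $\varphi_e$, up to $O(\e)$. Taken over one period, this integral is the cost of the profile $\e^{-1}\varphi^\e(\e\,\cdot)$. Let $\e\to0$ and optimize over the $\varphi_e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{semi}]
The idea is to let the flux through the wall alternate between $z+\delta$ and $z-\delta$. The oscillation is removed on either side by jumps of size $O(\delta)$, which cost $O(\delta^3)$ per unit length and have length $O(1/\delta)$. The pattern is in the spirit of those in \cite{ADM,JK}.

Write $m=m(z)$ and fix $N\in\mathbb N$. For $|i|\le N$ put
\[
s_i=i/N,\qquad b_i=\big(z+s_i\delta,\,m(z+s_i\delta)\big),\qquad\ell_i(x,y)=(b_i-b_0)\cdot(x,y).
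\]
For $y\ge0$ define
\[
\psi(x,y)=\min\Big\{\max_{0\le i\le N}\ell_i(x,y),\ \max_{0\le i\le N}\ell_{-i}(x-1,y)\Big\}\ge0 .
\]
Since $m(\cdot)$ is strictly concave, $\{\psi>0\}$ is the triangle $\{\ell_1(x,y)>0,\ \ell_{-1}(x-1,y)>0\}$ with base $(0,1)\times\{0\}$. Its integer translates in $x$ are disjoint. Therefore Lemma \ref{poly} applies to
\[
\varphi(x,y)=zx+m|y|+\sum_{j\in\mathbb Z}\psi(x-j,|y|).
\]
As $\psi(x,0)=\delta\min(x,1-x)$ on $[0,1]$, the edges on the axis contribute $\frac12(\Kb(z+\delta)+\Kb(z-\delta))$.

Consider the edges in $\{y>0\}$. In the variables $\xi=x-zy/m$ and $\sigma=\delta y/m^3$,
\[
\delta^{-1}\ell_i=s_i\xi-\tfrac12s_i^2\sigma+O(\delta\sigma),
\]
and the triangle has height $N+o(1)$. Let $\sigma_i=N/(2i-1)$ for $1\le i\le N$, and $\sigma_{N+1}=0$. In the limit $\delta\to0$, the first maximum passes from index $i-1$ to $i$ at $\xi=\sigma/(2\sigma_i)$, and the two maxima are mirror images about $\xi=1/2$. So if $\sigma_{i+1}<\sigma<\sigma_i$ and $\delta$ is small, the gradients met along the section at height $\sigma$ are
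\[
b_0,\ b_1,\ \dots,\ b_i,\ b_{-i},\ \dots,\ b_{-1},\ b_0 .
\]
Almost every section meets at most $2N+1$ edges per period, whatever $\delta$ is.

An edge between $b_i$ and $b_j$ is parallel to $b_i+b_j$, so its length element is $(1+o(1))m^2\delta^{-1}d\sigma$. Half the jump across it has size $\beta=(1+o(1))|s_i-s_j|\delta/(2m)$, and
\[
\Kb(z_e)\le K(z_e)\le(c_V+o(1))\int_{-\beta}^\beta(\beta^2-t^2)\,dt=\tfrac43(c_V+o(1))\beta^3 .
\]
By dominated convergence these edges contribute at most $\big(\frac{4c_V}{3m}S_N+o(1)\big)\delta^2$, where summation by parts gives
\[
S_N=\sum_{i=1}^N(\sigma_i-\sigma_{i+1})\Big(s_i^3+\frac{s_i}{4N^2}\Big)=\frac34+\frac1{2N^2}\sum_{i=1}^N\frac1{2i-1}.
\]
The lower half-plane contributes the same amount. The argument is unchanged if $z$ varies with $\delta$ and converges in $(-1,1)$. Since $S_N\to3/4$, we obtain \eqref{semiineq}.
\end{proof}

\subsection{Failure of the conjecture}

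\begin{thm}\label{false}
\begin{enumerate}
\item[(i)] If $\Kb(z)<K(z)$ for some $z$, then \eqref{conj} fails for every $\Omega$ and $L$. More precisely, there are a single straight wall $u$ and divergence-free fields $u_\e\to u$ in $L^2$ with $\lim E_\e(u_\e)<E_0(u)$.
\item[(ii)] We have $\Kb(z)<K(z)$ whenever $c_V<\infty$ and
\begin{equation}\label{test}
\liminf_{\delta\downarrow0}\frac{K(z+\delta)-2K(z)+K(z-\delta)}{\delta^2}<-\frac{4c_V}{m(z)} .
\end{equation}
\item[(iii)] Among the potentials satisfying \eqref{hat}, with the topology of locally uniform convergence, those with $\Kb\not\equiv K$ form an open dense set.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Choose coordinates so that $\{y=0\}$ meets $\Omega$, and meets $\partial\Omega$ in an $\sh^1$-null set. Take a profile $\varphi$ with cost $K_1<K(z)$ and put $v_\e=(\nabla\varphi)(\cdot/\e)$. Then $v_\e\to(z,m(z)\sgn y)$ in $L^2$, and $E_\e(u_\e)\to K_1\sh^1(\Omega\cap\{y=0\})$.

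(ii) If $\Kb(z)=K(z)$, then the second difference of $K$ at $z$ is at least that of $\Kb$, because $\Kb\le K$. So \eqref{test} contradicts \eqref{semiineq}.

(iii) A profile has bounded gradient, and $W(\nabla\varphi)=0$ outside a strip. Its cost therefore depends continuously on $V$. So does $K(z)$, which proves openness.

For density, leave $V$ unchanged on $[1,\infty)$. On $[0,1]$, approximate $\sqrt V$ uniformly by $t(1-t^2)P(t)$ with $P$ smooth and positive. The corresponding wall cost $K_0$ is smooth on $(0,1)$. Now take
\begin{equation}\label{dent}
\sqrt{V_s(t)}=t(1-t^2)P(t)\Big(1-s\big(\tfrac14-t^2\big)_+^{5/4}\Big),\qquad0\le t\le1,\quad0<s<1 .
\end{equation}
This potential satisfies \eqref{hat} and $c_{V_s}<\infty$. Its wall cost is $K_0-sR$, where $R=0$ on $[\frac12,1]$ and $R(\frac12-\delta)\ge c\,\delta^{7/4}$ for some $c>0$ and all small $\delta$. The left side of \eqref{test} is thus $-\infty$ at $z=\frac12$.
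\end{proof}

\subsection{Compactness}

\begin{thm}\label{compact}
\begin{enumerate}
\item[(i)] Suppose $\liminf_{t\to1}V(t)/(1-t)^2>0$. If $\e_n\to0$ and $E_{\e_n}(u_n)\le C$, then a subsequence converges strongly in $L^2$ and weakly in $H_{\dive}$ to a field $u$ with $|u|\in BV(\Omega;\{0,1\})$.
\item[(ii)] Suppose $c_V=0$. Then $\Kb\equiv0$. Moreover, there are $\e_n\to0$ and divergence-free $u_n$ with $E_{\e_n}(u_n)\to0$ such that $|u_n|\to1$ and $u_n\rightharpoonup0$ in $L^2$.
\end{enumerate}
In particular, if $V$ is $C^2$ near $1$, compactness holds if and only if $V''(1)>0$.
\end{thm}

\begin{proof}
(i) This is a small variation on \cite{DKMO,GNSV}. An entropy in the sense of \cite{DKMO} is a map $\Phi\in C_c^\infty(\R^2;\R^2)$ with $\Phi(0)=0$, $D\Phi(0)=0$ and $u\cdot D\Phi(u)u^\perp=0$. Multiplication by a radial cutoff preserves these conditions. So, without changing $\Phi$ on $\Sone\cup\{0\}$, we may assume it is supported in $\{\frac12<|u|<2\}$, where $|1-|u|^2|\le C\sqrt{W(u)}$. By \cite[Lemma 2.2]{DKMO}, $D\Phi(u)=-2\Psi(u)\otimes u+\alpha(u)I$ with smooth $\Psi$ and $\alpha$, which are supported in the same annulus. Hence
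\[
\dive\big[\Phi(u_n)-(1-|u_n|^2)\Psi(u_n)\big]=\alpha(u_n)\dive u_n-(1-|u_n|^2)\dive\Psi(u_n).
\]
The right side is bounded in $L^1$, the bracket is bounded in $L^\infty$, and $(1-|u_n|^2)\Psi(u_n)\to0$ in $L^2$. By Murat's lemma \cite{Mur}, $\dive\Phi(u_n)$ is compact in $H^{-1}_{loc}$.

The Young measures $\mu_x$ of a subsequence are supported on $\Sone\cup\{0\}$. By the div-curl lemma they satisfy $\int\Phi\cdot\tilde\Phi^\perp d\mu_x=\int\Phi\,d\mu_x\cdot\int\tilde\Phi^\perp d\mu_x$ for all entropies $\Phi,\tilde\Phi$. Such probability measures are Dirac masses \cite[Lemma 3.5]{GNSV}. Since $\int_{\{|u_n|>2\}}|u_n|^2\le C\e_n$, the subsequence converges in $L^2$. The remaining claims follow from the bound on the divergence and the Modica-Mortola inequality for $|u_n|$ \cite{Mod}.

(ii) Fix $|z|<a<1$ and $s>0$. By \eqref{semiineq}, for small $\delta$ the function $\Kb(t)+st^2$ has non-negative second differences at the points of $(z+\delta\mathbb Z)\cap[-a,a]$. Its value at $z$ is then at most its larger value at the two grid points adjacent to $[-a,a]$. Thus $\Kb(z)\le s+\max_{[a,1]}K$. Letting $s\to0$ and $a\to1$ gives $\Kb(z)=0$.

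Now start from $\operatorname{dist}(y,\frac1n\mathbb Z)$, which has $O(n)$ folds meeting $\Omega$. As in Lemma \ref{poly}, replace each fold by a profile for $z=0$ of cost at most $n^{-2}$, rescaled by $\e_n$. If $\e_n\to0$ fast enough, the corresponding fields $u_n$ have the stated properties.
\end{proof}

\section{Walls for which the one-dimensional cost is sharp}\label{sec:lower}

In this section we assume that $V$ is smooth near $1$ and that
\begin{equation}\label{Lam}
V''(1)>0,\qquad\Lambda:=\frac{V'''(1)}{3V''(1)}>-1 .
\end{equation}
For $W_{CSH}$ we have $\Lambda=3$, and for $|u|^2(1-|u|)^2$ we have $\Lambda=2$.

\subsection{The lower bound}

\begin{thm}\label{lower}
Assume \eqref{Lam}. There is $z_0<1$, depending only on $V$, such that the following holds with $Z=[z_0,1)$. If $u_\e\to u$ in $L^2$ and $\liminf E_\e(u_\e)<\infty$, then
\begin{equation}\label{lb}
\liminf_{\e\to0}E_\e(u_\e)\ge\frac L2\int_\Omega(\dive u)^2\,dx+c_0\per_\Omega(\{|u|=1\})+\int_{J_u^w\cap\{|u\cdot\nu|\in Z\}}K(u\cdot\nu)\,d\sh^1 .
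\end{equation}
For $W=W_{CSH}$, the same holds with $Z=[0,z_1]\cup[z_0,1)$ for some $z_1>0$.
\end{thm}

\begin{rmrk}
In particular, \eqref{conj} holds for every $u$ whose walls satisfy $|u\cdot\nu|\in Z$ almost everywhere. If $u\in BV$ and \eqref{hat} holds, the upper bound of \cite{GNSV} then shows that the $\Gamma$-limit at $u$ exists and equals $E_0(u)$.
\end{rmrk}

With the notation \eqref{rot}, put $e_\e=\frac\e2|\nabla v_\e|^2+\frac1{2\e}W(v_\e)$. We call $\Phi\in C^1(\R^2;\R^2)$ \emph{admissible} if there is a constant $C$ such that
\begin{equation}\label{adm}
-\int_\Omega\Phi(v)\cdot\nabla(\phi^2)\le\limsup_{\e\to0}\int_\Omega\phi^2\big(e_\e+C|\dive u_\e|\big)
\end{equation}
for every energy-bounded sequence $u_\e\to u$ in $L^2$, every frame, and every $\phi\in C_c^\infty(\Omega)$.

\begin{prop}\label{key}
For each $z\in Z$ there is an admissible $\Phi$ with
\begin{equation}\label{sat}
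\Phi_2(z,m(z))-\Phi_2(z,-m(z))=K(z).
\end{equation}
\end{prop}

\begin{proof}[Proof of Theorem \ref{lower}, given Proposition \ref{key}]
Pass to a subsequence that realizes the lower limit and whose energy densities converge weakly-$*$ to a measure $\mu$ on $\Omega$. By weak lower semicontinuity, $\mu\ge\frac L2(\dive u)^2dx$. By the Modica-Mortola inequality, $\mu\ge c_0\sh^1$ on the reduced boundary of $\{|u|=1\}$. This boundary and $J_u^w$ are disjoint Lebesgue null sets, so it remains to bound $\mu$ on $J_u^w$.

Let $x_0\in J_u^w$ satisfy $z=|u\cdot\nu|\in Z$ and $\mu(\{x_0\})=0$; the second condition excludes countably many points. The blow-up of $u$ at $x_0$ is divergence-free because $\dive u\in L^2$. In a suitable frame it is therefore $v=(z,m(z)\sgn y)$. Apply \eqref{adm} with $\phi=\phi_0((\cdot-x_0)/R)$, where $\phi_0\in C_c^\infty(B_1)$ and $0\le\phi_0\le1$. By \eqref{sat} and the Cauchy-Schwarz inequality, as $R\to0$,
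\[
R\Big(K(z)\int\phi_0^2(x,0)\,dx+o(1)\Big)\le\mu(B_R(x_0))+CR\,\mu(B_R(x_0))^{1/2}.
\]
Hence $\liminf_{R\to0}\mu(B_R(x_0))/2R\ge K(z)$. A measure whose upper one-dimensional density is at least $t$ on a Borel set dominates $t\sh^1$ on that set \cite[Theorem 2.56]{AFP}. This yields \eqref{lb}.
\end{proof}

\subsection{Three tools}

The first tool builds $\Phi$ from two entries of its symmetrized gradient. Let $A(p,q)$ be even in $q$ and $b(p,q)$ odd in $q$, with $A,A_p,A_{pp},b,b_p$ continuous. Set $m(p)=0$ for $|p|>1$, and define
\begin{equation}\label{build}
\begin{aligned}
G&=b_p-\int_0^qA_{pp}(p,t)\,dt,&g&=\int_{m(p)}^{|q|}G(p,t)\,dt,\\
\Phi_2&=\int_0^qA(p,t)\,dt,\qquad&\Phi_1&=\int_0^pg(s,0)\,ds+\int_0^q(b-\partial_p\Phi_2)(p,t)\,dt .
\end{aligned}
\end{equation}
Since $G$ is odd in $q$, we have $g_q=G$. It follows that $\Phi\in C^1$ and
\begin{equation}\label{divPhi}
\sym\nabla\Phi=\begin{pmatrix}g&b/2\\b/2&A\end{pmatrix},\qquad
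\dive\Phi(v)=Aq_y+bq_x+gp_x+(\partial_p\Phi_2)\dive u .
\end{equation}

The second tool is the null Lagrangian $\lambda(v)\det\nabla v$, which plays the same role in \cite{IMos}.

\begin{lemma}\label{det}
For $v\in H^1(\Omega;\R^2)$, $\phi\in C_c^\infty(\Omega)$ and a bounded Borel function $\lambda$,
\[
\Big|\int\phi\,\lambda(v)\det\nabla v\Big|\le\sup|\lambda|\int|\nabla\phi|\,|v|\,|\nabla v| .
\]
\end{lemma}

\begin{proof}
For $\lambda\in C_c^\infty$, let $B=\int_0^p\lambda(s,q)\,ds$. Then $\lambda(v)\det\nabla v=\det\nabla(B(v),q)$, and we integrate by parts. This bounds the total variation of the image of the measure $\phi\det\nabla v\,dx$ under $v$, which gives the general case.
\end{proof}

Given an energy-bounded sequence and a test function $\phi$, we write $U_\e\preceq U'_\e$ if $\limsup\int\phi^2(U_\e-U'_\e)\le0$. By Lemma \ref{det}, $\e\lambda(v_\e)\det\nabla v_\e\preceq0$ for every bounded Borel $\lambda$. Also $\e|\nabla v_\e||\dive u_\e|\to0$ in $L^1$.

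The third tool has no pointwise counterpart. Norms and inner products are those of $L^2(\R^2)$.

\begin{lemma}\label{fourier}
Let $h,\zeta,a\in H^1(\R^2)$ and $k,\e,T>0$. Put $\rho=h+k\zeta$ and $F=\e a_y-h$. Then there is $P\in[0,\e\|\zeta_y\|^2]$ such that
\[
|\langle h,\zeta_x\rangle-P|\le\e\|a_x-\zeta_y\|\,\|\zeta_y\|+\frac1T\|F\|\,\|\zeta_y\|+\frac1k\big(\e T\|a_x\|+\|F\|\big)\|\rho_x\| .
\]
\end{lemma}

\begin{proof}
Let $\Pi$ be the Fourier projection onto $\{|\xi_2|\ge T|\xi_1|\}$, and let $\Pi'=I-\Pi$. Both preserve real functions and commute with derivatives. By Plancherel's theorem,
\[
\|\Pi\zeta_x\|\le T^{-1}\|\zeta_y\|,\quad\|\Pi'a_y\|\le T\|a_x\|,\quad\langle\Pi a_y,\zeta_x\rangle=\langle\Pi a_x,\zeta_y\rangle,\quad\langle\Pi'h,h_x\rangle=0 .
\]
The last two identities give
\begin{align*}
\langle\Pi h,\zeta_x\rangle&=\e\|\Pi\zeta_y\|^2+\e\langle a_x-\zeta_y,\Pi\zeta_y\rangle-\langle F,\Pi\zeta_x\rangle,\\
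\langle\Pi'h,\zeta_x\rangle&=k^{-1}\langle\Pi'h,\rho_x\rangle=k^{-1}\langle\e\Pi'a_y-\Pi'F,\rho_x\rangle .
\end{align*}
Add these and take $P=\e\|\Pi\zeta_y\|^2$.
\end{proof}

\subsection{Weak walls}

\begin{proof}[Proof of Proposition \ref{key} for $z\ge z_0$]
We construct $\Phi$ so that $\dive\Phi(v)$ is the one-dimensional lower bound plus a remainder, and we absorb the remainder into the energy that the one-dimensional bound leaves unused. One term cannot be absorbed pointwise, and for it we use Lemma \ref{fourier}. Constants $C$ depend only on $V$, and we drop the index $\e$ from $v_\e=(p,q)$.

\smallskip\noindent\emph{1. Cutoffs.}
Let $\mathbf e=(1,0)$, $r=|v|$ and $w(v)=\sgn(1-r)\sqrt{W(v)}$. By \eqref{Lam}, $w$ is smooth near $\Sone$. With $k=\sqrt{V''(1)/2}$,
\begin{equation}\label{taylor}
w_p(\mathbf e)=-k,\qquad w_{pp}(\mathbf e)=-k\Lambda,\qquad w_q=-k\,q\,j(v),
\end{equation}
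where $j$ is radial, smooth near $\Sone$, and $j(\mathbf e)=1$. Fix a smooth cutoff $0\le\vartheta\le1$, even in $q$ and equal to $1$ near $\mathbf e$, supported in a ball about $\mathbf e$ of radius less than $\frac14$ on which $w$ is smooth. Put $H=\vartheta w$.

Let $\delta>0$ be small and set $\gamma=1/|\log\delta|$, so that $\delta^{1/8}\le C\gamma$. Let $\kappa(q)$ be smooth, even and non-increasing in $|q|$, with $\kappa=1$ for $|q|\le\delta$ and $\kappa=0$ for $|q|\ge2\delta$. Put $\Theta(q)=\int_0^q\kappa$.

Finally, let $d(v)$ be the distance to the segment $\{1\}\times[-2\delta,2\delta]$, and set $\eta=\eta_0(\log d/\log\delta)$. Here $0\le\eta_0\le1$ is a fixed smooth function equal to $0$ on $(-\infty,\frac14]$ and to $1$ on $[\frac12,\infty]$. Then $\eta$ is $C^1$ and even in $q$, it equals $1$ on $B_{\sqrt\delta}(\mathbf e)$, and it is supported in $B_{2\delta^{1/4}}(\mathbf e)$, where $\vartheta=1$. Moreover,
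\begin{equation}\label{eta}
|v-\mathbf e|\,|\nabla\eta|\le C\gamma,\qquad\eta_q=0\quad\text{for }|q|\le2\delta .
\end{equation}

\smallskip\noindent\emph{2. The field $\Phi$.}
Apply \eqref{build} with
\[
A=\kappa H,\qquad b=\Lambda\,\Theta\,j\,\eta^2H .
\]
Then \eqref{sat} holds for $z\ge z_0:=\sqrt{1-\delta^2}$. We claim that
\begin{equation}\label{gsmall}
|g|\le C\sqrt\delta\,\sqrt W .
\end{equation}
We have $|G|\le C|\Theta|\le C\delta$ everywhere. In $B_{\sqrt\delta}(\mathbf e)$, by \eqref{taylor}, both terms in the definition of $G$ equal $(-k\Lambda+O(\sqrt\delta))\Theta$, so $|G|\le C\sqrt\delta\,|q|$ there. Together these bounds give $|G|\le C\sqrt\delta\,(|q|+|p-1|)$ everywhere.

If $\frac34\le p\le1$, then $1-p\le m(p)$, and integration gives $|g|\le C\sqrt\delta\,|q^2-m(p)^2|$. If $1\le p\le\frac54$, it gives $|g|\le C\sqrt\delta\,(q^2+(p-1)^2)$. In both cases $|g|\le C\sqrt\delta\,|1-r^2|$. For all other $p$ we have $g=0$, and for large $r$ we use $|g|\le C\delta(1+|q|)$. This proves \eqref{gsmall}.

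Both $\Phi$ and $\nabla\Phi$ grow at most linearly, and $\partial_p\Phi_2$ is bounded. In view of \eqref{divPhi}, admissibility follows once we show
\begin{equation}\label{goal}
bq_x+gp_x\preceq X:=e_\e-\kappa Hq_y .
\end{equation}

\smallskip\noindent\emph{3. Local terms.}
With $f=\e q_y-H$ we have
\[
X=\frac\e2(p_x^2+p_y^2+q_x^2)+\frac{\kappa f^2}{2\e}+\frac{1-\kappa}2\Big(\e q_y^2+\frac{H^2}\e\Big)+\frac{W-H^2}{2\e}.
\]
Put $Y=|p_x|+|p_y|+|q_x|+(1-\kappa)|q_y|$. Since $f^2\le2\e^2q_y^2+2H^2$ and $(w-H)^2\le W-H^2$,
\begin{equation}\label{coerc}
\e Y^2+\e^{-1}\big(f^2+(1-\kappa)H^2+(w-H)^2\big)\le CX .
\end{equation}
The identity $wp_x=\e\det\nabla v+\e p_yq_x+(w-H-f)p_x$ and Lemma \ref{det} now show that
\begin{equation}\label{absorb}
\lambda(v)\,w\,p_x\preceq C\sup|\lambda|\;X\qquad\text{for every bounded Borel function }\lambda .
\end{equation}
In particular, $gp_x\preceq C\gamma X$ by \eqref{gsmall}.

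To treat $bq_x$, introduce the following functions of $v$:
\[
h=\eta H,\qquad\zeta=(p-1)\eta,\qquad a=q\eta,\qquad\rho=h+k\zeta .
\]
The function $H+k(p-1)$ and its gradient vanish at $\mathbf e$, so $|\rho_p|+|\rho_q|\le C\delta^{1/4}$. We claim that
\[
\Big|b+\frac\Lambda kh\rho_q\Big|\le C\gamma(1-\kappa)|H| .
\]
For $|q|\ge2\delta$ this is clear, since $\kappa=0$. For $|q|\le2\delta$, \eqref{taylor} and \eqref{eta} show that the expression equals $\Lambda(\Theta-q)j\eta^2H$, and $|\Theta-q|\le2\delta(1-\kappa)$ by the monotonicity of $\kappa$. Now write
\[
bq_x=\Big(b+\frac\Lambda kh\rho_q\Big)q_x+\frac\Lambda kh\rho_p\,p_x-\frac\Lambda kh\,\partial_x[\rho(v)] .
\]
Applying \eqref{coerc} to the first term and \eqref{absorb} to the second, we find
\begin{equation}\label{almost}
bq_x+gp_x\preceq C\gamma X-\frac\Lambda kh\,\partial_x[\rho(v)] .
\end{equation}

\smallskip\noindent\emph{4. The remaining term.}
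Let $\tilde h=\phi\,h(v)$, define $\tilde\zeta,\tilde a,\tilde\rho$ in the same way, and put $\tilde F=\e\tilde a_y-\tilde h$. Since $h(v)\to0$ in $L^2$ and $\langle\tilde h,\tilde h_x\rangle=0$,
\[
\frac1k\int\phi^2h\,\partial_x[\rho(v)]=\langle\tilde h,\tilde\zeta_x\rangle+o(1).
\]
By \eqref{eta} and the bound on the gradient of $\rho$,
\begin{align*}
\partial_y[\zeta(v)]&=\eta p_y+O(\gamma Y),&\partial_x[a(v)]&=\eta q_x+O(\gamma Y),\\
\e\partial_y[a(v)]-h&=\eta f+O(\e\gamma Y),&\partial_x[\rho(v)]&=O(\delta^{1/4}Y).
\end{align*}
Let $\mathcal X=\int\phi^2X$, which is bounded in $\e$. Terms in which a derivative falls on $\phi$ contribute $o(1)$ below, because $\zeta$, $a$ and $\rho$ are bounded. Since $p_y-q_x=\dive u_\e$ is bounded in $L^2$, we also have $\e p_y^2\preceq\frac\e2(p_y^2+q_x^2)\le X$. With \eqref{coerc} we obtain, up to errors $o(1)$,
\begin{align*}
\e\|\tilde\zeta_y\|^2&\le(1+C\gamma)\mathcal X,&\e\|\tilde a_x-\tilde\zeta_y\|^2&\le C\gamma^2\mathcal X,\\
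\e\|\tilde a_x\|^2+\e^{-1}\|\tilde F\|^2&\le C\mathcal X,&\e\|\tilde\rho_x\|^2&\le C\delta^{1/2}\mathcal X .
\end{align*}
Apply Lemma \ref{fourier} with $T=\delta^{-1/8}$. The error there is at most $C(\gamma+T^{-1}+T\delta^{1/4})\mathcal X+o(1)$. Since $0\le P\le\e\|\tilde\zeta_y\|^2$, we conclude that
\[
-\Lambda\langle\tilde h,\tilde\zeta_x\rangle\le\big(\max(-\Lambda,0)+C\gamma\big)\mathcal X+o(1).
\]
Thus \eqref{almost} gives $bq_x+gp_x\preceq(\max(-\Lambda,0)+C\gamma)X$. As $\Lambda>-1$, we can fix $\delta$, depending only on $V$, so that this coefficient is at most $1$. This proves \eqref{goal}.
\end{proof}

\subsection{Nearly antipodal walls}

For small $z$ we use the pointwise entropy condition
\begin{equation}\label{ent}
|\xi\cdot\nabla\Phi(v)\,\xi|\le\sqrt{W(v)}\,|\xi|^2\qquad\text{for all }v,\xi\in\R^2 .
\end{equation}
Up to the rotation \eqref{rot}, this is the condition that characterizes calibrations in \cite{IMos}. The following lemma is proved in the appendix.

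\begin{lemma}\label{anti}
Let $W=W_{CSH}$. There is $z_1>0$ such that for each $z\in[0,z_1]$ some $\Phi\in C^1(\R^2;\R^2)$ satisfies \eqref{sat}, \eqref{ent} and $|\nabla\Phi(v)|\le C(1+|v|^3)$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{key} for $z\le z_1$]
We check that this $\Phi$ is admissible. By \eqref{ent} we can write $\sym\nabla\Phi=\sqrt W(\pm tI+(1-t)R)$. Here $t=t(v)\in[0,1]$ is Borel, and $R$ is symmetric and trace-free with eigenvalues in $[-1,1]$. For symmetric $B$ we have $(\operatorname{tr}B)^2=|B|^2+2\det B$ and $(R:B)^2\le|B|^2-2\det B$. Young's inequality then gives
\[
\sym\nabla\Phi:B\le\frac W{2\e}+\frac\e2|B|^2+\e(2t-1)\det B .
\]
Take $B=\sym\nabla v_\e$, for which $\det B=\det\nabla v_\e-\frac14(\dive u_\e)^2$. The antisymmetric parts contribute at most $C(1+\sqrt W)|\dive u_\e|$ to $\dive\Phi(v_\e)$, and $\sqrt{W(v_\e)}\to0$ in $L^2$. By Lemma \ref{det}, $\dive\Phi(v_\e)\preceq e_\e+C|\dive u_\e|$. Finally, $v_\e$ is bounded in $L^6$, so $\Phi(v_\e)\to\Phi(v)$ in $L^1$ and \eqref{adm} follows.
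\end{proof}

\section{Examples: Explicit potentials and the limits of the entropy method}\label{sec:ex}

All potentials in this section satisfy \eqref{hat} and have $c_V=1$. We write $m=m(z)$.

\begin{exmp}
The conjecture fails for the polynomial
\[
W(u)=|u|^4(1-|u|^2)^2\big(1+2(1-|u|^2)^2\big)^2 .
\]
In the unit disk, $\sqrt W=S-S^2+2S^3-2S^4$ with $S=1-|u|^2$. Hence
\[
K=\tfrac43m^3-\tfrac{16}{15}m^5+\tfrac{64}{35}m^7-\tfrac{512}{315}m^9 .
\]
At $z=\frac12$ one has $m\,(m^n)''=\frac14n(n-5)m^{n-3}$, so $mK''=-2+\frac{18}5-\frac{216}{35}=-\frac{32}7<-4$. This is \eqref{test}. Since $\Lambda=5$, Theorem \ref{lower} shows that the weak walls of the same potential do have the one-dimensional cost.
\end{exmp}

\begin{exmp}
The conjecture also fails for $\sqrt{V(t)}=\min(t^2,|1-t^2|)$, the comparison function in \eqref{hat}. Here $K=\frac43m^3-\frac83(\frac12-z^2)_+^{3/2}$, and the left side of \eqref{test} is $-\infty$ at $z=1/\sqrt2$.
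\end{exmp}

\begin{exmp}
For $W_{CSH}$ and $0<z<1$, direct integration gives
\[
mK''+4=1+(2-9z^2)(m\artanh m-1).
\]
The function $m\artanh m$ decreases in $z$, lies in $(1,2)$ at $z^2=\frac29$, and is less than $1$ at $z^2=\frac13$. The right side is therefore positive, and \eqref{test} gives no counterexample. However, \eqref{dent} with $P=1$ shows that the conjecture fails for potentials arbitrarily close to $W_{CSH}$ in $C^1$.
\end{exmp}

Our last result explains why Lemma \ref{fourier} was needed.

\begin{prop}\label{noent}
Let $W=W_{CSH}$ and let $z<1$ be close to $1$. There is $K_1<K(z)$ such that $\Phi_2(z,m)-\Phi_2(z,-m)\le K_1$ for every $\Phi\in C^1$ satisfying \eqref{ent}.
\end{prop}

\begin{proof}
Let $w=|v|(1-|v|^2)$ and $\psi(q)=1-(q/m)^4$. For small $s>0$ the curves $\gamma_\pm(q)=(z\pm s\psi(q),q)$, $|q|\le m$, stay in the closed unit disk. Integrating the derivative of $\frac12\sum_\pm\Phi(\gamma_\pm)\cdot\gamma_\pm'$, we obtain
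\begin{equation}\label{truss}
\Phi_2(z,m)-\Phi_2(z,-m)=\frac12\int_{-m}^m\Big(\sum_\pm\gamma_\pm'\cdot\nabla\Phi(\gamma_\pm)\gamma_\pm'+s\psi''\int_{z-s\psi}^{z+s\psi}\partial_p\Phi_1\,dp\Big)dq .
\end{equation}
Estimate each term by \eqref{ent}. The resulting bound $K_1$ does not depend on $\Phi$, and
\[
K_1=K(z)+s^2\int_{-m}^m\Big(\tfrac12w_{pp}\psi^2+w\psi'^2+w\psi|\psi''|\Big)\Big|_{p=z}dq+o(s^2).
\]
As $m\to0$ we have $w_{pp}(z,mt)\to-6$ and $m^{-2}w(z,mt)\to1-t^2$, uniformly for $|t|\le1$. The coefficient of $s^2$ is therefore
\[
m\int_{-1}^1\Big(-3(1-t^4)^2+(1-t^2)\big(16t^6+12t^2(1-t^4)\big)\Big)dt+o(m)=-\tfrac{256}{315}m+o(m),
\]
which is negative for small $m$.
\end{proof}

\begin{rmrk}
The right side of \eqref{truss}, applied to $\Phi=(-\xi_2,\xi_1)$, defines a current $T$ that is admissible in \cite[Theorem 2]{IMos}, and $2\mathbf M_F(T)\le K_1$ in the notation of that paper. By Theorem \ref{lower}, the true cost of this wall is $K(z)>K_1$. So the lower bound of \cite{IMos} is not always sharp.
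\end{rmrk}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{anti}]
Let $r=|v|$ and $S=1-r^2$. It suffices to find $\Phi$, with the stated growth, such that $\sym\nabla\Phi=SM$, where $-rI\le M\le rI$ everywhere and $M_{22}=r$ on the chord $\{p=z,\ |q|\le m(z)\}$. We first do this for $z=0$ with room to spare. Call $M$ \emph{strict} if, for some $c>0$,
\[
rI+M\ge c\,rI,\qquad rI-M\ge c\diag(r,\,p^2/r).
\]

\smallskip\noindent\emph{1. A strict field for $z=0$.}
Let $\theta$ be the polar angle measured from the positive $q$-axis. Put $F(\theta)=\frac{1-s}2\sin2\theta+\frac s4\sin4\theta$ and
\[
\Phi^0=\Big(\frac{r^2}2-\frac{r^4}4\Big)(F'e_r-Fe_\theta)+\frac{r^2-r^4}8(F+F'')\,e_\theta .
\]
In the frame $(e_r,e_\theta)$ one computes
\[
\sym\nabla\Phi^0=rS\,\Sigma_s,\qquad\Sigma_s=\begin{pmatrix}F'&\frac1{16}(5F''-3F)\\[2pt]\frac1{16}(5F''-3F)&\frac18(F'+F''')\end{pmatrix}.
\]
For $s=0$,
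\[
I-\Sigma_0=\diag(\sin\theta,1)\begin{pmatrix}2&\frac{23}{16}\cos\theta\\[2pt]\frac{23}{16}\cos\theta&1+\frac38\cos2\theta\end{pmatrix}\diag(\sin\theta,1).
\]
The middle matrix has determinant $\frac54-\frac{145}{256}\cos^2\theta>0$. Thus $I-\Sigma_0\ge c\diag(\sin^2\theta,1)$. Since $\Sigma_0(\theta+\frac\pi2)=-\Sigma_0(\theta)$, also $I+\Sigma_0\ge c\diag(\cos^2\theta,1)$.

The first entry of $\Sigma_1$ is $\cos4\theta$, and its off-diagonal entry is a multiple of $\sin4\theta$. Hence $I-\Sigma_1\ge-C\diag(\sin^2\theta,1)$ and $\Sigma_1\ge-C\diag(\cos^2\theta,1)$. As $\Sigma_s=(1-s)\Sigma_0+s\Sigma_1$, we can fix a small $s>0$ such that
\[
I-\Sigma_s\ge\tfrac c2\diag(\sin^2\theta,1),\qquad I+\Sigma_s\ge sI .
\]
Since $|\sin\theta|=|p|/r$, the matrix $M^0=r\Sigma_s$ is strict when written in Cartesian coordinates. It satisfies $M^0_{22}=r$ on the $q$-axis.

\smallskip\noindent\emph{2. Making it diagonal near the origin.}
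The field
\[
\Phi^1=\Big(\tfrac13p|q|^3,\ \tfrac14q|q|(2-2p^2-q^2)\Big)
\]
has $\sym\nabla\Phi^1=SM^1$ with $M^1=\diag(|q|^3/(3S),|q|)$, which is strict on $B_{1/2}$. On this ball, $D=\Phi^1-\Phi^0$ is $C^{1,1}$, satisfies $|\nabla D|\le Cr$, and vanishes on the $q$-axis. Its second component is even in $p$. Hence $|D_1|\le C|p|r$ and $|D_2|\le Cp^2$.

Let $0\le\chi\le1$ be a smooth radial cutoff, supported in $B_{1/2}$ and equal to $1$ on some ball $B_{3r_0}$. Then
\[
|(\nabla\chi\cdot\xi)(D\cdot\xi)|\le C\sup(r|\nabla\chi|)\,\big(r\xi_1^2+p^2\xi_2^2/r\big).
\]
A logarithmic cutoff makes $\sup(r|\nabla\chi|)$ as small as we wish. For such a choice, $\tilde\Phi=\Phi^0+\chi D$ satisfies $\sym\nabla\tilde\Phi=S\tilde M$ with $\tilde M$ strict. Moreover, $\tilde M=M^1$ on $B_{3r_0}$, $\tilde M$ is smooth for $q\ne0$, and $\sigma:=r-\tilde M_{22}$ vanishes on the $q$-axis. In the variable $q$, the entry $\tilde M_{22}$ is even and $\tilde M_{12}$ is odd. This settles $z=0$.

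\smallskip\noindent\emph{3. Moving the chord.}
For small $z>0$ and small $t\in\R$, define
\[
M'=\diag\Big(\tilde M_{11},\ \frac{zp+q^2}{\sqrt{z^2+q^2}}\Big),\qquad
M''=\begin{pmatrix}\tilde M_{11}(p,q)&\tilde M_{12}(p-z,q)\\\tilde M_{12}(p-z,q)&r-\sigma(p-z,q)+t(p-z)^2\end{pmatrix}.
\]
On the line $p=z$, both have lower right entry $r$. Let $0\le\psi(p)\le1$ be a cutoff supported in $|p|<r_0$ and equal to $1$ near $0$. Let $\omega'(q)$ and $\omega''(q)$ be even non-negative cutoffs, supported in $|q|<2r_0$ and $r_0<|q|<2$ respectively, whose sum is at most $1$ and equals $1$ on $[-1,1]$. Put
\[
M=\psi\omega'M'+\psi\omega''M''+(1-\psi\omega'-\psi\omega'')\tilde M .
\]
Then $M_{11}=\tilde M_{11}$, and $M_{22}=r$ on the chord. We claim that, with $c>0$ independent of small $z$ and $t$,
\begin{equation}\label{room}
rI\pm M\ge c\,r\diag(1,0).
\end{equation}
It suffices to check this for each of the three matrices on the support of its weight. For $\tilde M$ it follows from strictness. For $M'$ it follows from $|M'_{22}|\le r$ and $|M^1_{11}|\le r/9$. For $M''$ we have $r_0\le r\le3$ and $M''=\tilde M+O(z+|t|)$, which handles the plus sign. For the minus sign we use strictness at $(p-z,q)$ and
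\[
rI-M''=(rI-\tilde M)(p-z,q)+\diag\big(O(z),-t(p-z)^2\big).
\]

Apply \eqref{build} with $A=S(M-\tilde M)_{22}$ and $b=2S(M-\tilde M)_{12}$, and add the resulting field to $\tilde\Phi$. The sum is $C^1$, has the required growth, and has symmetrized gradient $SM+\diag(g,0)$. By \eqref{room}, it remains to choose $t$ so that $|g|\le c\,r|S|$.

The functions $A$ and $b$ are compactly supported in $\{|p|<r_0\}$. The difference $M'_{22}-|q|$ is affine in $p$, with coefficients tending to zero in $L^1_{loc}(dq)$ as $z\to0$. On the support of its weight, $M''-\tilde M$ is $O(z+|t|)$ together with its derivatives. Therefore
\[
\beta:=\sup(|G|+|G_p|)\le o(1)+C|t|\qquad\text{as }z\to0 .
\]
From \eqref{build}, $|g|\le C\beta|S|$ everywhere, and $g$ has Lipschitz constant at most $C\beta$ on $B_{1/2}$. Finally, $g(0,0)$ is affine in $t$. As $z\to0$, its constant term tends to zero and its slope tends to
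\[
2\int_0^1(1-q)(1-q^2)\,\omega''(q)\,dq>0 .
\]
We can thus choose $t=o(1)$ with $g(0,0)=0$. Then $|g|\le C\beta\,r|S|$ with $\beta\to0$, which completes the proof.
\end{proof}

\end{document}
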